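\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tourn}[1]{\vec{T}_{#1}}
\newcommand{\ttr}{r_{\mathrm{tr}}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\omro}{\omega_{\mathrm{ro}}}
\newcommand{\omao}{\omega_{\mathrm{ao}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}

\title[Sparse oriented graphs with maximum compressibility]
  {Sparse High-Girth Oriented Graphs with Maximum Compressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The compressibility $\tau(H)$ of an acyclic oriented graph whose longest
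directed path has $p$ vertices is at most the tournament Ramsey number
$r_{\mathrm{tr}}(p)$.  Lyu showed that equality occurs at every girth,
with maximum degree $O(p^2)$ or, in a different example, with polynomial
order.  We obtain equality with maximum degree $O(p\log p)$ and polynomial
order in a single graph.  We also obtain
$\tau(H)\ge r_{\mathrm{tr}}(p)^{1-\varepsilon}$ with maximum degree
$O(p\log(1/\varepsilon))$, and prove that linear degree is necessary for
exponential compressibility.  For graphs of large girth that map to
exactly the same tournaments as the transitive tournament of order $p$,
the least maximum degree is $\Theta(p\log p)$.  Finally, we show that
compressibility can remain exponential when an oriented tree on five
vertices is forbidden.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite graphs, and logarithms are natural.  An
\emph{oriented graph} $H$ is obtained by directing the edges of a simple
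graph $U(H)$, whose maximum degree we denote by $\Delta(H)$.  We write
$H\to T$ when there is a homomorphism, that is, an arc-preserving map,
from $H$ to $T$.

Let $H$ be nonempty and acyclic.  Its \emph{compressibility} $\tau(H)$ is
the smallest $n$ for which $H$ maps to all tournaments on $n$ vertices.
Valadkhan~\cite{Valadkhan} showed that this parameter replaces the
chromatic number in the oriented Erd\H{o}s--Stone theorem.  Write $p(H)$
for the number of vertices of a longest directed path, $\tourn p$ for the
transitive tournament of order $p$, and $\ttr(p)$ for the smallest order
that forces a tournament to contain $\tourn p$.  Then
$H\to\tourn{p(H)}$, and therefore
\begin{equation}\label{eq:upper}
  \tau(H)\le\ttr(p(H)).
\end{equation}
For $p\ge3$, the standard estimates~\cite{ErdosMoser} are
\begin{equation}\label{eq:ramsey}
  2^{p/3}\le2^{(p-1)/2}<\ttr(p)\le2\ttr(p-1)\le2^{p-1}.
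\end{equation}

The \emph{relative oriented clique number} $\omro(H)$ is the largest size
of a vertex set in which each pair is joined by a directed path of $H$
with at most two arcs.  Requiring these paths to stay inside the set
gives the \emph{absolute} number $\omao(H)$.  Grzesik, Jaworska, Kielak,
Novik, and \'{S}lusarczyk~\cite{Grzesik} conjectured that bounding either
number makes $\tau(H)$ polynomial in $p(H)$.  Lyu~\cite{Lyu} disproved
this in a strong form.  Call a connected acyclic oriented graph $H$ a
\emph{$(p,g)$-graph} if
\[
  p(H)=p,\qquad \girth(U(H))>g,\qquad \omao(H)=\omro(H)=3.
\]
Lyu's main theorem provides a $(p,g)$-graph with $\tau(H)=\ttr(p)$ for
all $p\ge3$ and $g\ge1$.  Among such graphs, let $m_g(p)$ be the minimum
of $|V(H)|$ and $d_g(p)$ the minimum of
$\max\{\Delta^+(H),\Delta^-(H)\}$.  Throughout, $h=\max\{g,12\}$.  The
estimates in~\cite[Section~4]{Lyu} are
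\[
  m_g(p)=O_h(p^{3h-1}),\qquad
  \Omega\bigl(p/(\log p)^2\bigr)\le d_g(p)\le96p(p-1),
\]
where the upper bounds are attained by different graphs.  Lyu asked
whether one graph can have both polynomial order and degree $O(p^2)$,
and whether the degree can be made linear.  Our first theorem answers
the first question and improves both upper bounds.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ such that, for all $p\ge3$ and $g\ge1$,
some $(p,g)$-graph $H$ satisfies
\[
  \tau(H)=\ttr(p),\qquad
  \Delta(H)\le Cp\log p,\qquad
  |V(H)|\le p(Cp\log p)^h.
\]
\end{theorem}

If an arbitrarily small loss in the exponent is allowed, linear degree
is both sufficient and necessary.

\begin{theorem}\label{thm:linear}
Let $0<\eps\le1/2$.
\begin{enumerate}
\item For all $p\ge3$ and $g\ge1$, some $(p,g)$-graph $H$ satisfies
\[
  \tau(H)\ge\ttr(p)^{1-\eps},\qquad \Delta(H)\le Cp\log(1/\eps),
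\]
and $|V(H)|\le p(Cp\log(1/\eps))^h$, where $C$ is absolute.
\item There is $c=c(\eps)>0$ such that the following holds for all
sufficiently large $p$.  If $H$ is acyclic, $p(H)=p$, and
$\tau(H)>2^{\eps p}$, then either $\Delta(H)>2^{cp}$ or $U(H)$ has a
subgraph of minimum degree greater than $cp$.  In both cases
$\Delta(H)>cp$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:parameters}
There are absolute constants $c,C>0$ with
\[
  cp\le d_g(p)\le Cp\log p
\]
for all $p\ge3$ and $g\ge1$.  For fixed $g$ and large $p$,
\[
  (cp)^{\lfloor g/2\rfloor}\le m_g(p)\le p^{h+1+o(1)}.
\]
\end{corollary}

We do not decide whether $d_g(p)=O(p)$.  However, the logarithm cannot be
removed from the stronger statement that our proof gives.  Call $H$
\emph{tournament-equivalent} to $\tourn p$ if the tournaments to which
$H$ maps are exactly those containing $\tourn p$.  This implies
$\tau(H)=\ttr(p)$.

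\begin{theorem}\label{thm:equivalent}
For all $p\ge3$ and $g\ge1$, there is a $(p,g)$-graph $H$ that is
tournament-equivalent to $\tourn p$ and has $\Delta(H)\le Cp\log p$,
where $C$ is absolute.  Conversely, if $H$ is tournament-equivalent to
$\tourn p$ and $U(H)$ is triangle-free, then
\[
  \Delta(H)\ge\left(\tfrac16-o(1)\right)p\log p .
\]
\end{theorem}

A class is \emph{polynomially $\tau$-bounded} if $\tau(H)$ is bounded on
it by a polynomial in $p(H)$.  Lyu deduced that the acyclic oriented
graphs with no subgraph isomorphic to $F$ can form such a class only when
$U(F)$ is a forest, and showed that they do form one for every oriented
tree $F$ on four vertices.  We obtain a further necessary condition.
Following Buci\'c, Janzer, and Sudakov~\cite{BJS}, call an oriented graph
\emph{$1$-almost antidirected} if it is bipartite, with all indegrees at
most one on one side and all outdegrees at most one on the other.

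\begin{theorem}\label{thm:forests}
For all $m,g\ge1$, there is a $1$-almost antidirected acyclic oriented
graph $H$ with $\girth(U(H))>g$, $p(H)\le4m$, and $\tau(H)>2^{m/2}$.
Hence the $F$-free acyclic oriented graphs are polynomially
$\tau$-bounded only if $F$ is a $1$-almost antidirected forest.
\end{theorem}

This condition fails for the star whose center has indegree and outdegree
two, and for the path $a\leftarrow b\to c\to d\leftarrow e$.  Thus Lyu's
theorem on four-vertex trees does not extend to five vertices.

Without quantitative bounds, the graphs in Theorem~\ref{thm:equivalent}
exist by sparse incomparability~\cite{Kun}.  We use the layered random
graph from~\cite{Lyu} and the deletion method of Erd\H{o}s~\cite{Erdos}.
The idea of comparing the entropy of a map with its number of nonforward
pairs is also taken from~\cite{Lyu}.  The gain comes from making this
comparison only for a suitable restriction of the map, which we find by
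a weighted exchange argument over several scales.  The exchange step
adapts an argument of Erd\H{o}s and Szemer\'edi~\cite{ErdosSzemeredi},
and describing sets by short fingerprints is in the spirit of Kleitman
and Winston~\cite{KleitmanWinston}.  The linear lower bound uses greedy
embedding as in Fox, He, and Wigderson~\cite{FHW}, and parallels the
theorem of Pr\"omel and R\"odl~\cite{PromelRodl} on Ramsey graphs.

\section{Preliminaries}\label{sec:preliminaries}

The \emph{rank} of a vertex in an acyclic oriented graph is the largest
order of a directed path ending there.  Ranks increase along arcs.  If
$H\nrightarrow Q$ for a tournament $Q$, then $H$ maps to no subtournament
of $Q$, so $\tau(H)>|V(Q)|$.  We quote three results.

\begin{theorem}\label{thm:quoted}
\leavevmode
\begin{enumerate}
\item \textup{(Lyu~\cite[Lemma~2.1]{Lyu})} Underlying girth greater than
$12$ implies $\omro(H)\le3$.
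\item \textup{(Molloy~\cite{Molloy})} Triangle-free graphs of maximum
degree $\Delta$ have chromatic number at most
$(1+o(1))\Delta/\log\Delta$ as $\Delta\to\infty$.
\item \textup{(Erd\H{o}s and Hajnal~\cite{ErdosHajnal})} For all $m\ge2$
and $g,k\ge1$, some $m$-uniform hypergraph has girth greater than $g$ and
chromatic number greater than $k$.
\end{enumerate}
\end{theorem}

Fix $p\ge3$ and a nonempty $\tourn p$-free tournament $Q$.  Put
\[
  \Omega=[p]\times V(Q),\qquad \Omega_i=\{i\}\times V(Q),
\]
and let $\pi\colon\Omega\to V(Q)$ be the projection.
By~\eqref{eq:ramsey}, $|\Omega|+1\le p2^{p-1}\le e^p$.  For $i<j$, the
elements $(i,x)$ and $(j,y)$ \emph{conflict} unless $x\to y$; in
particular, they conflict when $x=y$.  For $z\in\Omega_i$, let
$\Gamma(z)$ consist of $\Omega_i$ and all elements that conflict with
$z$.  Note that $y\in\Gamma(z)$ if and only if $z\in\Gamma(y)$.

A \emph{chain} is a set $Y\subseteq\Omega$ without conflicts such that
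each $\pi(Y\cap\Omega_i)$ is transitive.  The projection maps a chain
injectively onto a transitive subtournament, so $|Y|<p$.  For a function
$w$ on $\Omega$, write $w(Y)=\sum_{y\in Y}w(y)$.  A \emph{measure} is a
nonnegative function on $\Omega$.

\begin{lemma}\label{lem:containers}
For every real $L\ge1$, there is a family $\cX_L$ of at most
$\exp(70L^2p^2)$ subsets of $\Omega$ with the following property.  Let
$\nu$ be a measure with $\nu(\Omega)\le L$, put $w(z)=\nu(\Gamma(z))$,
and let $Y$ be a chain maximizing $|Y|-w(Y)$.  For every real $a\ge2$ and
integer $t\ge p/a$, some $X\in\cX_L$ satisfies
\[
  \{z:w(z)\le1/4,\ |\Gamma(z)\cap Y|\le t\}\subseteq X,
  \qquad |X|\le a^{6t}.
\]
\end{lemma}

\begin{proof}
Make $s=\lceil64L^2p\rceil$ independent trials, each returning $y$ with
probability $\nu(y)/L$ and nothing with the remaining probability.  Let
$w'(z)$ be $L/s$ times the number of trials with outcome in $\Gamma(z)$.
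Hoeffding's inequality gives
$\Pr(|w'(z)-w(z)|>1/8)\le2e^{-2p}$.  We may therefore fix outcomes for
which $|w'-w|\le1/8$ everywhere.  Set
\[
  X=\{z:w'(z)\le3/8,\ |\Gamma(z)\cap Y|\le t\}.
\]
The required inclusion holds, and $w\le1/2$ on $X$.  The set $X$ is
determined by the outcomes, $Y$, and $\min\{t,p\}$.  Hence the family
$\cX_L$ of all sets arising in this way has at most
$pe^{p(s+p)}\le\exp(70L^2p^2)$ members.

Classify the elements $z\in X$ by their first coordinate and by the set
$P=\Gamma(z)\cap Y$.  Suppose that a class has at least $4^t$ elements.
By~\eqref{eq:ramsey}, it has a subset $Z$ of size $2t+1$ with transitive
projection.  Then $Z$ is disjoint from $Y\setminus P$, and
$(Y\setminus P)\cup Z$ is a chain.  Passing to this chain increases
$|Y|-w(Y)$ by at least $(2t+1)/2-t>0$, which is impossible.  Thus
\[
  |X|\le p\,4^t\sum_{j\le t}\binom pj
  \le p\,4^ta^t(1+1/a)^p\le a^{6t},
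\]
where we used $p\le at\le a^t$ and $(1+1/a)^p\le e^t\le4^t\le a^{2t}$.
\end{proof}

The random oriented graph $G=G(p,n,\lambda)$ has layers
$V_1,\ldots,V_p$ of size $n$.  Each arc from an earlier layer to a later
one is present with probability $\lambda/n$, independently.  Let $f$ be
a map from a subset of $V(G)$ to $V(Q)$.  A vertex $v\in V_i$ in its
domain has \emph{label} $(i,f(v))$.  The \emph{profile} of $f$ is the
measure $\mu$ such that $n\mu(z)$ vertices have label $z$.  For any
measure $\mu$ and $B\subseteq\Omega$, put
\[
  \Phi_\mu(B)=\sum_{\substack{\{y,z\}\subseteq B\\y,z\text{ conflict}}}
  \mu(y)\mu(z).
\]
There are $n^2\Phi_\mu(\Omega)$ possible arcs within the domain that $f$
fails to preserve.  Consequently,
\begin{equation}\label{eq:survival}
  \Pr(f\text{ is a homomorphism on its domain})
  \le e^{-\lambda n\Phi_\mu(\Omega)}.
\end{equation}
A \emph{near-homomorphism} of $G$ is a homomorphism from an induced
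subgraph obtained by deleting at most $n/10$ vertices.

\begin{lemma}\label{lem:deletion}
Let $\lambda\ge10$ and $n\ge100(\lambda p)^h$, and let $\mathcal Q$ be a
family of nonempty tournaments.  Suppose that, with probability at least
$1/2$, the graph $G(p,n,\lambda)$ has no near-homomorphism to a member of
$\mathcal Q$.  Then some $(p,g)$-graph $H$ with $\Delta(H)\le3\lambda p$
and $|V(H)|\le p(n+1)$ maps to no member of $\mathcal Q$.
\end{lemma}

\begin{proof}
Put $D=\lambda p$.  The expected number of underlying cycles of length
at most $h$ is at most $\sum_{\ell=3}^hD^\ell/(2\ell)\le D^h/3\le n/300$.
By Chernoff's inequality, the expected number of vertices of degree
greater than $2D$ is at most $pne^{-D/3}\le n/300$.  The sum of the two
numbers exceeds $n/10$ with probability at most $1/15$.  Choose an
outcome where this does not happen and there is no near-homomorphism.
Delete the vertices of degree greater than $2D$ and one vertex of each
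short cycle.  What remains maps to no member of $\mathcal Q$.

Remove isolated vertices and add a disjoint directed path of order $p$.
List the components, and add an arc from a source of each component
except the last to a sink of the next.  This creates no underlying cycle
and raises each degree by at most one.  Sources and sinks are preserved,
so no new arc lies on a directed path with two arcs.  The resulting
graph $H$ is connected and acyclic, with $p(H)=p$ and underlying girth
greater than $h$.  A directed path on three vertices and
Theorem~\ref{thm:quoted}(1) give $3\le\omao(H)\le\omro(H)\le3$.
\end{proof}

\section{Sparse high-girth realizations}\label{sec:upper}

Fix an integer $u$ with $1\le u\le p/2$, and assume that $Q$ is
$\tourn{p-u+1}$-free.  Every chain then has at most $p-u$ elements.  The
exact results will use $u=1$.  Put
\[
  L=p/u,\qquad K=\lceil L\rceil,\qquad
  \theta=\frac{u}{10K},\qquad s_k=L^{2^{k+10}u}\quad(k\ge0).
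\]

Let $\mu$ be a measure with $\mu(\Omega_i)\le1$ for all $i$.  We
associate with it a \emph{filtration}
\[
  B_{-1}\subseteq B_0\subseteq\cdots\subseteq B_K=\Omega
\]
as follows, making all choices by a fixed rule.  Let $z_i$ be an element
of largest mass in $\Omega_i$, and put $B_{-1}=\{z_1,\ldots,z_p\}$.  For
$k=0,\ldots,K-1$, begin with $B_k=B_{k-1}$.  As long as some
$X\in\cX_L$ has $|X|\le s_k$ and $\mu(X\setminus B_k)\ge\theta$, replace
$B_k$ by $B_k\cup X$.  When this stops,
\begin{equation}\label{eq:saturated}
  \mu(X\setminus B_k)<\theta
  \qquad\text{for all }X\in\cX_L\text{ with }|X|\le s_k.
\end{equation}
At most $p/\theta\le20L^2$ sets are added altogether.  Since
$p+20L^2s_k\le s_k^2$ and $|\Omega|\le e^{uL}\le s_K$, we have
\begin{equation}\label{eq:sizes}
  |B_k|\le s_k^2\qquad(0\le k\le K).
\end{equation}
Put $R=p-\mu(B_{-1})$ and, for $0\le k\le K$,
\[
  A_k=B_k\setminus B_{k-1},\qquad m_k=\mu(A_k),\qquad
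  \Lambda_k=u+R+u\sum_{j=1}^k2^jm_j.
\]
The quantity $\Lambda_k$ will control the number of maps with labels in
$B_k$.  The next lemma finds a level at which the conflicts are
numerous enough to offset it.

\begin{lemma}\label{lem:conflicts}
If $\mu(\Omega)\ge p-1/10$, then $\Phi_\mu(B_k)>\Lambda_k/64$ for some
$k\in\{0,\ldots,K\}$.
\end{lemma}

\begin{proof}
Suppose that $\Phi_\mu(B_k)\le\Lambda_k/64$ for every $k$.  Note that
\[
  R-1/10\le\sum_{k=0}^Km_k\le R.
\]
For $1\le k\le K+1$, define
\[
  w_k(y)=\frac1{32u}\sum_{j=k}^K2^{-j}\mu(A_j\cap\Gamma(y)),
  \qquad
  M_k=\max_{Y\text{ a chain}}\bigl(|Y|-w_k(Y)\bigr).
\]
As $w_{K+1}=0$, we have $M_{K+1}\le p-u$.  We will contradict this by
estimating $M_1$ and the successive differences.

Put $W_0=\sum_{y\in B_0}\mu(y)w_1(y)$ and
$W_k=\sum_{y\in A_k}\mu(y)w_k(y)$ for $1\le k\le K$.  Since
$\sum_{j=1}^K2^{-j}\Lambda_j\le u+R+2uR\le3u(u+R)$, changing the order of
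summation gives
\begin{equation}\label{eq:total-weight}
\begin{aligned}
  \sum_{k=0}^KW_k
  &=\frac1{32u}\sum_{j=1}^K2^{-j}
     \sum_{z\in A_j}\mu(z)\,\mu(B_j\cap\Gamma(z))\\
  &\le\frac1{32u}\sum_{j=1}^K2^{-j}\bigl(2\Phi_\mu(B_j)+m_j\bigr)
   \le\frac{u+R}{32}.
\end{aligned}
\end{equation}
Here $m_j$ bounds the contribution of pairs with equal first coordinate.

For each $i$, make two trials, each returning $y\in B_0\cap\Omega_i$
with probability $\mu(y)$ and nothing with the remaining probability.
All trials are independent.  Let $Z$ be the set of returned elements.
The choice of $z_i$ gives $\sum_{y\in\Omega_i}\mu(y)^2\le\mu(z_i)$, so
\[
  \mathbb E|Z|=\sum_{y\in B_0}\bigl(2\mu(y)-\mu(y)^2\bigr)
  \ge2\mu(B_0)-\mu(B_{-1})=p-R+2m_0.
\]
Also $\mathbb Ew_1(Z)\le2W_0$, and the expected number of conflicting
pairs in $Z$ is at most $4\Phi_\mu(B_0)\le(u+R)/16$.  Deleting an element
from each such pair leaves a chain, because tournaments on at most two
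vertices are transitive.  Therefore
\begin{equation}\label{eq:start}
  M_1\ge p-R+2m_0-\frac{u+R}{16}-2W_0.
\end{equation}

Now let $1\le k\le K$, let $Y$ attain $M_k$, and put $t=2^{k+6}u$.  We
have $w_k(y)=\nu(\Gamma(y))$ for a measure $\nu$ of total mass at most
$L$.  Lemma~\ref{lem:containers}, with $a=L$, gives a set $X\in\cX_L$ of
size at most $L^{6t}\le s_{k-1}$.  By~\eqref{eq:saturated} at level
$k-1$, we have $\mu(X\cap A_k)<\theta$.  The elements $z\in A_k$ with
$w_k(z)>1/4$ have total mass at most $4W_k$, and every other
$z\in A_k\setminus X$ has $|\Gamma(z)\cap Y|>t$.  Hence
\begin{equation}\label{eq:step}
\begin{aligned}
  M_{k+1}-M_k&\ge w_k(Y)-w_{k+1}(Y)\\
  &=\frac2t\sum_{z\in A_k}\mu(z)\,|\Gamma(z)\cap Y|
   \ge2(m_k-4W_k-\theta).
\end{aligned}
\end{equation}
Adding~\eqref{eq:start} and the inequalities~\eqref{eq:step}, and
using~\eqref{eq:total-weight}, we obtain
\[
  M_{K+1}\ge p-R+2\left(R-\frac1{10}\right)
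  -\frac{u+R}{16}-\frac{u+R}4-\frac u5>p-u.
\]
This is the desired contradiction.
\end{proof}

The labels in $B_0$ need a sharper count than~\eqref{eq:sizes} provides.
Write $\varphi(x)=x\log(1/x)$, with $\varphi(0)=0$.

\begin{lemma}\label{lem:entropy}
Let $J\ge1$ and $S\subseteq V(Q)$ with $|S|\le Jp$.  Let $\sigma$ be a
measure supported on $[p]\times S$ with $b_i:=\sigma(\Omega_i)\le1$.
Choose any $z_i\in\Omega_i$ and put $R=p-\sum_i\sigma(z_i)$.  Then
\[
  \sum_{z\in\Omega}\varphi(\sigma(z))+\sum_{i=1}^p\varphi(1-b_i)
  \le2\Phi_\sigma(\Omega)+R\log(e^2JL^2)+9u.
\]
\end{lemma}

\begin{proof}
Let $d(z)$ be the $\sigma$-mass of the elements that conflict with $z$.
We first show that, for every $x\in V(Q)$,
\begin{equation}\label{eq:localized}
  \sum_{i=1}^pb_ie^{-d(i,x)}\le8.
\end{equation}
Choose $i_0$ minimizing $d(i_0,x)$, and let $\ell_i$ be the sum of the
$b_j$ with $j$ strictly between $i_0$ and $i$.  For such $j$, each
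$(j,y)$ conflicts with $(i_0,x)$ or $(i,x)$, as $x\to y$ and $y\to x$
cannot both hold.  Thus $d(i,x)\ge\ell_i/2$.  The intervals
$[\ell_i,\ell_i+b_i)$ with $i>i_0$ are disjoint and have length at most
one, so these indices contribute at most
$e^{1/2}\int_0^\infty e^{-s/2}\,ds=2e^{1/2}$.  The same holds for
$i<i_0$, and $1+4e^{1/2}<8$ proves~\eqref{eq:localized}.

We use the inequalities $\varphi(x)\le1-x$ and
$\varphi(x)\le x\log(1/y)+y$ for $y>0$.  The first gives
$\sum_i\varphi(\sigma(z_i))\le R$ and
$\sum_i\varphi(b_i)\le\sum_i(1-b_i)\le R$.  The second, with $y=1/L$,
gives $\sum_i\varphi(1-b_i)\le R\log L+u$.

The elements other than $z_1,\ldots,z_p$ have total mass at most $R$.
For each such $z\in\Omega_i$ of positive mass, take
$y=b_ie^{-d(z)}/(JL)$.  By~\eqref{eq:localized}, their total contribution
is at most
\begin{multline*}
  \sum_z\sigma(z)d(z)+R\log(JL)+\sum_i\varphi(b_i)+\frac{8|S|}{JL}\\
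  \le2\Phi_\sigma(\Omega)+R\log(JL)+R+8u.
\end{multline*}
Adding the three contributions proves the lemma.
\end{proof}

Call a subtournament $Q'$ of $Q$ \emph{thin} if
\[
  |\pi(X)\cap V(Q')|\le L^{1024}p
  \qquad\text{for all }X\in\cX_L\text{ with }|X|\le s_0.
\]
When $u=1$, we have $s_0=L^{1024}$, so $Q$ itself is thin.

\begin{lemma}\label{lem:random}
There is an absolute constant $C_0\ge20$ with the following property.
If $Q'$ is thin, $\lambda=C_0\log L$, and $n\ge\max\{\lambda,p^6\}$, then
$G(p,n,\lambda)$ has a near-homomorphism to $Q'$ with probability at most
$e^{-n}$.
\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute.  Given a
near-homomorphism, form the filtration of its profile and choose $k$ by
Lemma~\ref{lem:conflicts}.  Its \emph{record} consists of the
filtration, $k$, and the numbers $R,m_1,\ldots,m_k$.  A filtration is
determined by $B_{-1}$ and at most $20L^2$ members of $\cX_L$ with their
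levels.  The numbers $R$ and $m_j$ are multiples of $1/n$ in $[0,p]$.
Since $L\le p$ and $n\ge p^6$, the number of possible records is at most
\begin{equation}\label{eq:records}
  |\Omega|^p(1+K|\cX_L|)^{20L^2}(K+1)(pn+1)^{K+1}=e^{O(n)}.
\end{equation}

Fix a possible record; it determines $\Lambda_k$.  A \emph{witness} is a
partial map from $V(G)$ to $V(Q')$ whose profile $\mu'$ is supported on
$B_k$ and satisfies
\[
  \mu'(B_{-1})=p-R,\qquad \mu'(A_j)=m_j\ \ (1\le j\le k),\qquad
  \Phi_{\mu'}(\Omega)>\Lambda_k/64.
\]
This definition does not involve the arcs of $G$.  A near-homomorphism
with the given record, restricted to the vertices with labels in $B_k$,
is a witness.  It thus suffices to bound the probability that some
witness is a homomorphism on its domain.

Put $S=\pi(B_0)\cap V(Q')$ and $J=L^{1032}$.  Thinness gives
$|S|\le p+20L^{1026}p\le Jp$.  Let $\sigma$ equal $\mu'$ on $B_0$ and
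zero elsewhere.  There are at most $(n+1)^p$ choices for $\sigma$ on
$B_{-1}$.  On $A_0$, the function $n\sigma$ describes a multiset of at
most $Rn$ elements of $[p]\times S$.  For $0<x<1$, there are at most
$x^{-Rn}(1-x)^{-p|S|}$ such multisets.  Taking $x=1/(2J)$ bounds the
number of choices for $\sigma$ by
\[
  (n+1)^p(2J)^{Rn}e^{p^2}=\exp\bigl(O(n\Lambda_k\log L)\bigr).
\]

Fix $\sigma$.  By the entropy bound for multinomial coefficients and
Lemma~\ref{lem:entropy}, the labels in $B_0$ can be assigned to vertices
in at most
\[
  \exp\bigl(2n\Phi_\sigma(\Omega)+O(n(u+R)\log L)\bigr)
\]
ways.  At most $Rn$ vertices remain.  Each is outside the domain or has
a label in one of $A_1,\ldots,A_k$.  By~\eqref{eq:sizes}, the number of
ways to complete the witness is at most
\[
  (K+1)^{Rn}\prod_{j=1}^ks_j^{2nm_j}
  =\exp\bigl(O(n\Lambda_k\log L)\bigr).
\]
For each of these witnesses, $\Phi_{\mu'}(\Omega)$ is at least both
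$\Phi_\sigma(\Omega)$ and $\Lambda_k/64$.  By~\eqref{eq:survival}, it is
a homomorphism with probability at most
\[
  \exp\bigl(-2n\Phi_\sigma(\Omega)-(\lambda-2)n\Lambda_k/64\bigr).
\]
Summing over the witnesses and over $\sigma$, the record contributes at
most
\[
  \exp\bigl(n\Lambda_k\,[\,O(\log L)-(\lambda-2)/64\,]\bigr).
\]
Since $\Lambda_k\ge1$ and $L\ge2$, the sum over the records
in~\eqref{eq:records} is at most $e^{-n}$ once $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $Q$ be $\tourn p$-free of order $\ttr(p)-1$.  Take $u=1$, $Q'=Q$,
$\lambda=C_0\log p$, and $n=\lceil100(\lambda p)^h\rceil$.
Lemmas~\ref{lem:random} and~\ref{lem:deletion} give a $(p,g)$-graph
$H\nrightarrow Q$ with
\begin{equation}\label{eq:output}
  \Delta(H)\le3\lambda p,\qquad |V(H)|\le p(n+1)\le p(2\lambda p)^h.
\end{equation}
Thus $\tau(H)\ge\ttr(p)$, and~\eqref{eq:upper} gives equality.
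\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:equivalent}]
By~\eqref{eq:ramsey}, there are at most $2^{4^p}$ isomorphism types of
nonempty $\tourn p$-free tournaments.  Apply Lemma~\ref{lem:random} to
each, with $u=1$ and $n\ge\max\{4^p,100(\lambda p)^h\}$.  As
$2^{4^p}e^{-n}<1/2$, Lemma~\ref{lem:deletion} gives a $(p,g)$-graph $H$
with $\Delta(H)\le3C_0p\log p$ that maps to none of them.  It maps to
$\tourn p$ because $p(H)=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(1)]
Let $\gamma\in(0,1)$ be a small absolute constant and put
$u=\lfloor\gamma\eps^2p\rfloor$.  If $u=0$, then
$\log p=O(\log(1/\eps))$ and Theorem~\ref{thm:exact} suffices.
Otherwise $1\le u\le p/4$, and $L=p/u$ satisfies
\[
  \frac1{\gamma\eps^2}\le L\le\frac2{\gamma\eps^2}.
\]
Let $Q$ be $\tourn{p-u+1}$-free of order $\ttr(p-u+1)-1$.

Assign the vertices of $Q$ uniformly and independently to
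$q=\lceil e^us_0\rceil$ classes, and put $m=\lfloor L^{1024}p\rfloor+1$.
If $|X|\le s_0$, a given class contains at least $m$ vertices of $\pi(X)$
with probability at most
\[
  (s_0/q)^m\le e^{-um}\le\exp(-L^{1023}p^2).
\]
On the other hand, $\log(q|\cX_L|)\le1026p+70L^2p^2<L^{1023}p^2$.  Hence
there is an assignment in which every class is thin.  Let $Q'$ be a
largest class.

With $\lambda=C_0\log L=O(\log(1/\eps))$ and
$n=\lceil100(\lambda p)^h\rceil$, Lemmas~\ref{lem:random}
and~\ref{lem:deletion} give a $(p,g)$-graph $H\nrightarrow Q'$
satisfying~\eqref{eq:output}.  By~\eqref{eq:ramsey},
\[
  \tau(H)\ge|V(Q')|+1\ge\frac{\ttr(p-u+1)}q\ge\frac{\ttr(p)}{2^uq}.
\]
Finally, $2^uq\le L^{1028u}$ and
$u\log L\le p/\sqrt L\le\sqrt\gamma\,\eps p$.  For small $\gamma$, it
follows that $2^uq\le2^{\eps p/3}\le\ttr(p)^\eps$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first turn a proper coloring with few colors into a homomorphism to a
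$\tourn p$-free tournament.

\begin{lemma}\label{lem:coloring}
For every $p\ge6$, there is a $\tourn p$-free tournament $Q_p$ of order
$p\lfloor p/6\rfloor$ such that $H\to Q_p$ whenever $H$ is acyclic,
$p(H)\le p$, and $\chi(U(H))\le p/6$.
\end{lemma}

\begin{proof}
Put $k=\lfloor p/6\rfloor$, and divide $[p]$ into $b=\lceil p/3\rceil$
consecutive blocks of size at most three.  The vertex set of $Q_p$ is
$[p]\times[k]$; call the second coordinate the color.  For $i<j$, put
\[
\begin{aligned}
  (i,c)&\to(j,c')&&\text{if }c\ne c',\\
  (j,c)&\to(i,c)&&\text{if $i$ and $j$ lie in different blocks}.
\end{aligned}
\]
Make $I\times\{c\}$ a directed triangle for each color $c$ and each block
$I$ of size three, and orient the remaining pairs arbitrarily.  Sending
each vertex of $H$ to its rank and its color in a proper $k$-coloring is
a homomorphism to $Q_p$.

Let $Z$ be a transitive set in $Q_p$.  A color \emph{crosses} the
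boundary between two consecutive blocks if it occurs in $Z$ both
somewhere before and somewhere after that boundary.  Two different
colors $c,c'$ cannot cross the same boundary.  Otherwise, with $i,i'$
before it and $j,j'$ after it, $Z$ would contain a directed cycle
\[
  (i,c)\to(j',c')\to(i',c')\to(j,c)\to(i,c).
\]
A color occurring in $r$ blocks crosses at least $r-1$ boundaries.  Thus
$Z$ meets at most $k+b-1$ of the sets $I\times\{c\}$, and it has at most
two vertices in each.  Hence $|Z|\le2(k+b-1)<p$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:equivalent}]
If $H$ is tournament-equivalent to $\tourn p$, then $H\to\tourn p$, so
$H$ is acyclic and $p(H)\le p$.  Also $H\nrightarrow Q_p$, and
Lemma~\ref{lem:coloring} gives $\chi(U(H))>p/6$.
Theorem~\ref{thm:quoted}(2) now yields $\Delta(H)\ge(1/6-o(1))p\log p$.
\end{proof}

\begin{remark}
Polynomial order is impossible in Theorem~\ref{thm:equivalent} when
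$g\ge3$.  Complete a triangle-free oriented graph of order $N$ to a
tournament at random.  By Mantel's theorem, the expected number of copies
of $\tourn p$ is at most $N^p2^{-p(p-2)/4}$.  Tournament-equivalence
therefore forces $N\ge2^{(p-2)/4}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(2)]
Choose $a\ge2$ with $a^{12/a}\le2^{\eps/4}$, and put $L=4a$ and
$\eta=1/(128L)$.  Choose an integer $s$ with $2^s\ge32L$, and then $c>0$
with $(2/\eta)^{cs}\le2^{\eps/4}$.  Let $p$ be large and suppose that
both conclusions fail.  Then $\Delta(H)\le2^{cp}$, and $V(H)$ has an
ordering in which each vertex has at most $cp$ earlier neighbors.  There
is a tournament $Q$ of order $\lfloor2^{\eps p}\rfloor$ with
$H\nrightarrow Q$, and it is necessarily $\tourn p$-free.  Put
\[
  \alpha=\frac{(\eta/2)^{cp}}{2p},\qquad b=\lceil2^{\eps p/2}\rceil\ge p.
\]

We claim that every $W\subseteq V(Q)$ with $|W|\ge p$ contains disjoint
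sets $A,B$, each of size at least $\alpha|W|$, with at most $\eta|A||B|$
arcs from $B$ to $A$.  Take $p$ disjoint subsets of $W$ of size
$\lfloor|W|/p\rfloor$, and use the $i$th as the initial candidate set of
every vertex of rank $i$.  Map the vertices of $H$ in the chosen order.
When $v$ is mapped to one of its candidates, discard from the candidate
set of each later neighbor the vertices for which the arc has the wrong
direction.  Allow a choice only if it retains at least an
$\eta$-fraction of each of these sets.  All candidate sets then have
size at least $\eta^{cp}|W|/(2p)$ throughout.  As $H\nrightarrow Q$, some
vertex $v$ has no allowed choice.  At least a $2^{-cp}$-fraction of its
candidates fail because of the same later neighbor $v'$.  They are
disjoint from the candidates of $v'$, since the ranks differ.  These two
sets, suitably named, prove the claim.

Next we show by induction on $j$ that every $W$ with
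$|W|\ge(2/\alpha)^jb$ contains disjoint $b$-sets $Z_1,\ldots,Z_{2^j}$
such that at most a $4\eta$-fraction of the arcs between different sets
go from a higher index to a lower one.  The case $j=0$ is trivial.  For
$j\ge1$, take $A,B$ from the claim.  At least half the vertices of $A$
have at most $2\eta|B|$ in-neighbors in $B$.  Find the first $2^{j-1}$
sets among them, and let $A'$ be their union.  At least half the vertices
of $B$ have at most $4\eta|A'|$ out-neighbors in $A'$.  Finding the other
$2^{j-1}$ sets among those vertices completes the induction.

For large $p$, we have $2^s\le p$ and
$(2/\alpha)^sb\le(4p)^s2^{\eps p/4}b\le|V(Q)|$.  We may thus take $j=s$
and form $Z=\bigcup_i\{i\}\times Z_i\subseteq\Omega$.  Let $\nu$ be the
uniform measure on $Z$ of total mass $L$, and put $w(z)=\nu(\Gamma(z))$.
The average of $w$ on $Z$ is at most $L(2^{-s}+4\eta)\le1/16$.

Let $Y$ be a chain maximizing $|Y|-w(Y)$, and put $t=\lceil p/a\rceil$.
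Comparison with the empty chain gives $w(Y)\le|Y|<p$.  The average of
$|\Gamma(z)\cap Y|$ on $Z$ is therefore $w(Y)/L\le t/4$.  By Markov's
inequality, at least half the elements of $Z$ satisfy both $w(z)\le1/4$
and $|\Gamma(z)\cap Y|\le t$.  Lemma~\ref{lem:containers} gives
\[
  2^{\eps p/2}\le|Z|\le2a^{6t}\le2a^{12p/a}\le2^{1+\eps p/4},
\]
which is false for large $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parameters}]
Theorem~\ref{thm:exact} gives the upper bounds.  For the lower bounds,
apply Theorem~\ref{thm:linear}(2) with $\eps=1/3$.  The bound on $d_g(p)$
follows from $\max\{\Delta^+,\Delta^-\}\ge\Delta/2$, after decreasing $c$
to cover small $p$.  A graph of minimum degree $\delta\ge2$ and girth
greater than $g$ has at least $(\delta-1)^{\lfloor g/2\rfloor}$ vertices,
by breadth-first search.  In the other alternative of the theorem, the
order exceeds $2^{cp}$.  Either gives the bound on $m_g(p)$.
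\end{proof}

\section{Forbidden oriented trees}\label{sec:trees}

The following is an oriented form of Descartes' construction, in the
high-girth version studied by Kostochka and
Ne\v{s}et\v{r}il~\cite{KostochkaNesetril}.  The target $X$ may contain
opposite arcs.

\begin{lemma}\label{lem:descartes}
For all $p\ge2$ and $g,k\ge1$, there is a connected oriented graph $D_p$
with $D_p\to\tourn p$, $\Delta^+(D_p)\le p-1$, and $\girth(U(D_p))>g$,
such that $D_p\to X$ implies $\tourn p\to X$ for every digraph $X$ on at
most $k$ vertices.
\end{lemma}

\begin{proof}
Let $D_2$ be an arc.  Given $D_{p-1}$, use Theorem~\ref{thm:quoted}(3) to
choose a connected $|V(D_{p-1})|$-uniform hypergraph of girth greater
than $g$ and chromatic number greater than $k$.  For each hyperedge, add
a new copy of $D_{p-1}$ and a perfect matching directed from that copy to
the hyperedge.  The resulting graph $D_p$ is connected, maps to
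$\tourn p$, and has outdegrees at most $p-1$.  When the copies are
contracted, a cycle not contained in one copy becomes a closed trail in
the incidence graph of the hypergraph.  Its length thus exceeds $g$.

A homomorphism $D_p\to X$ is constant on some hyperedge, say with value
$x$.  The corresponding copy of $D_{p-1}$ maps into the in-neighborhood
of $x$.  By induction so does $\tourn{p-1}$, and hence $\tourn p\to X$.
\end{proof}

We apply this lemma after splitting each vertex into an arc.  The
closest earlier example is Valadkhan's orientation of $K_{n,n}$ with
exponential compressibility~\cite{Valadkhan}; see
also~\cite[Section~2]{Grzesik}.

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Put $N=\lfloor2^{m/2}\rfloor$.  In a random tournament of order $N$, the
expected number of pairs of disjoint $m$-sets $A,B$ with all arcs
directed from $A$ to $B$ is less than $N^{2m}2^{-m^2}\le1$.  Fix a
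tournament $Q$ of order $N$ with no such pair.

Take $D=D_{2m}$ from Lemma~\ref{lem:descartes} with $k=N^2$.  Let $H$
have an arc $v^-\to v^+$ for each vertex $v$ of $D$, and an arc
$v^+\to w^-$ for each arc $v\to w$ of $D$.  Then $H$ is $1$-almost
antidirected and maps to $\tourn{4m}$.  Contracting the arcs $v^-\to v^+$
turns a cycle of $U(H)$ into a closed trail of $U(D)$, so
$\girth(U(H))>g$.

Let $X$ be the digraph on the arcs of $Q$ in which $(a,b)\to(a',b')$
means $b\to a'$.  If $H\to Q$, then $D\to X$, and hence
$\tourn{2m}\to X$.  Thus $Q$ has arcs $a_i\to b_i$, $1\le i\le2m$, with
$b_i\to a_j$ whenever $i<j$.  For $i<j$, the walks $a_i\to b_i\to a_j$
and $b_i\to a_j\to b_j$ show that $a_i\ne a_j$ and $b_i\ne b_j$.  The
sets $\{b_1,\ldots,b_m\}$ and $\{a_{m+1},\ldots,a_{2m}\}$ now contradict
the choice of $Q$.  Therefore $\tau(H)\ge N+1>2^{m/2}$.

Every subgraph of $H$ on at most $g$ vertices is a $1$-almost
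antidirected forest.  Taking $g=|V(F)|$ proves the last assertion.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

A factor of $\log p$ remains between the bounds on $d_g(p)$.  The proof
of Theorem~\ref{thm:exact} applies to an arbitrary $\tourn p$-free
target, and the tournament $Q_p$ of Lemma~\ref{lem:coloring} shows that
it is optimal in that generality.  In particular, if
$d_g(p)=o(p\log p)$ for some $g\ge3$, then for all large $p$ some
$\tourn p$-free tournament of order exactly $\ttr(p)-1$ contains no copy
of $Q_p$.  A positive answer to Lyu's second question would thus entail
structural information about extremal Ramsey tournaments.
Theorem~\ref{thm:linear}(1) avoids this difficulty by passing to a random
subtournament.

A linear bound on the outdegree alone is compatible with exact equality.
Indeed, Lemma~\ref{lem:descartes}, with $k=2^{p-1}$ and girth threshold
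$h$, gives a $(p,g)$-graph that is tournament-equivalent to $\tourn p$
and has $\Delta^+\le p-1$.  By Theorem~\ref{thm:linear}(2), exponential
compressibility requires $\Delta^+=\Omega(p)$ whenever
$\Delta^-=2^{o(p)}$.  We do not know whether this restriction on the
indegree can be dropped.

\end{document}
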